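# Asymptotically optimal reversal of $n$-qubit Hamiltonians using weakly correlated rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pairwise Hamiltonian on $n$ qubits can be run backwards with fast single-qubit operations, at the price of a slowdown. The Hadamard matrix protocol of quant-ph/0107041 has a slowdown of about $3n$, whereas the lower bound of quant-ph/0106085 is $n-1$. We close this gap to leading order: every pairwise $n$-qubit Hamiltonian can be reversed with slowdown $n+O(\sqrt n)$. The protocol depends on the principal axes of the couplings, but not on their strengths or signs, nor on the local fields. Some knowledge is necessary, since a protocol that works for all Hamiltonians needs slowdown $3n$. For $d$-level systems, the same framework lowers the leading term from $(d^2-1)n$ to $(d-1)\sqrt{d+1}\,n$.

## I. Introduction

Many quantum devices have a fixed interaction together with fast control of the individual subsystems. By alternating the two, one can make the device follow a different Hamiltonian. The *overhead* of such a simulation is the time spent under the given Hamiltonian per unit of simulated time. A basic target is the negative of the given Hamiltonian, which generates the reversed evolution.

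Consider the general pairwise Hamiltonian

$$
H=\sum_{i<j}\sum_{\alpha\beta}(g_{ij})_{\alpha\beta}\,\sigma^{(i)}_\alpha\otimes\sigma^{(j)}_\beta+\sum_i r_i\cdot\sigma^{(i)} . \tag{1}
$$

Leung [1] used Hadamard matrices to reverse any such $H$ on $n$ qubits with overhead $(3+o(1))n$. Wocjan, Rötteler, Janzing and Beth [2] treated $d$-level systems with orthogonal arrays, whose overhead is at best $(d^2-1)n$. In the other direction, Janzing, Wocjan and Beth [3] found qubit Hamiltonians that need overhead $n-1$.

The factor of three between these bounds can be avoided when all the $g_{ij}$ are diagonal, using the difference schemes of Stollsteimer and Mahler [4]. This requires each qubit to have the same principal axes for all of its couplings, which is not the case in general.

More recent work optimizes the overhead for a given instance. Baßler, Heinrich and Kliesch [5] use linear programming over Pauli or Clifford pulses. Friese, Kum, Harrow and Kliesch [6] round a semidefinite relaxation. For the interactions they cover, they prove an approximation ratio of the order of the square root of the number of terms. To our knowledge, $3n$ has remained the best leading term that is valid for every qubit Hamiltonian of the form (1).

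Our main result determines the optimal leading term.

> **Theorem 1.** There is an absolute constant $c$ such that every $n$-qubit Hamiltonian (1) can be reversed by single-qubit unitaries with overhead at most $n+c\sqrt n$. The scheme depends only on a choice of left and right singular vectors for each $g_{ij}$. Some Hamiltonians (1) require overhead $n$.

The protocol of Ref. [1] is *universal*: one scheme reverses every Hamiltonian (1). An elementary adaptation of Rao's bound [7] shows that no such scheme can achieve Theorem 1.

> **Theorem 2.** The least overhead of a universal reversal scheme for $n$ systems of dimension $d$ lies between $(d^2-1)n$ and $(d^2-1)(n+d^2-1)$. For qubits, it lies between $3n$ and $3n+9$.

A scheme made of Pauli pulses multiplies each term of (1) by a number. If it reverses one Hamiltonian whose coefficients are all nonzero, it is therefore universal. On every such Hamiltonian, Theorem 1 beats the best possible Pauli scheme by a factor of at least $3-o(1)$.

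We also improve the bound for higher dimensions.

> **Theorem 3.** For fixed $d$, every pairwise Hamiltonian on $n$ systems of dimension $d$ can be reversed with overhead $(d-1)\sqrt{d+1}\,n+O(\sqrt n)$. If every $g_{ij}$ has rank at most one, overhead $(d-1)n+O(\sqrt n)$ suffices, and this leading term is optimal.

The upper bounds in Theorems 1 and 3 rest on one fact. A positivity condition, checked separately for each pair, guarantees a scheme for all pairs at once with no loss in the leading constant. To prove it we draw the local rotations one at a time, each with a conditional mean given by a linear prediction. This idea is borrowed from Qaqish's conditional linear family of binary distributions [8]. The work lies in keeping all probabilities nonnegative when the prescribed covariance is nearly singular.

Section II reviews the model, and Section III states the positivity criterion. Section IV applies it to qubits. Section V proves the lower bounds and Theorem 2, and Section VI treats higher dimensions. The construction behind the criterion is given in Appendices A and B.

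## II. Time reversal with local unitaries – a review

### A. Statement of the problem

Let each of the $n$ sites have dimension $d$, and put $m=d^2-1$. In Eq. (1), $\sigma_1,\dots,\sigma_m$ are traceless Hermitian matrices with $\operatorname{tr}\sigma_\alpha\sigma_\beta=d\,\delta_{\alpha\beta}$. For qubits they are the Pauli matrices.

We use the model of Refs. [1–3]. A *scheme* is a finite list of product unitaries $V_a$ and times $t_a>0$. It simulates $H'$ with overhead $T$ if

$$
\sum_a t_a V_aHV_a^\dagger=H',\qquad T=\sum_a t_a . \tag{2}
$$

By the Lie product formula, $\big(\prod_a V_ae^{-iHt_at/\ell}V_a^\dagger\big)^\ell$ then tends to $e^{-iH't}$ as $\ell\to\infty$. For every $\ell$, the given Hamiltonian acts for total time $Tt$. Reversal is the case $H'=-H$.

### B. Reversal for two qubits

The Heisenberg coupling $\sum_\alpha\sigma_\alpha\otimes\sigma_\alpha$ has eigenvalues $1,1,1,-3$. Comparing largest eigenvalues in Eq. (2) shows that its reversal needs $T\ge3$. (The two-qubit problem is solved completely in Ref. [9].) The obstacle is that a rotation can negate two axes, but not all three.

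One could split the pairs into about $n$ matchings and reverse one matching at a time. By this example, the overhead would again be about $3n$ in the worst case. To do better, each qubit must work on many of its couplings simultaneously.

### C. Schemes as random rotations

Conjugation by a unitary on one site rotates the coefficient vectors in $\mathbb R^m$. Let $\mathcal G\subseteq SO(m)$ be the group of these rotations. For qubits, $\mathcal G=SO(3)$.

Choosing the interval $a$ with probability $t_a/T$ turns a scheme into random elements $R_1,\dots,R_n$ of $\mathcal G$. Equation (2) becomes

$$
\mathbb E\,[R_i\,g_{ij}R_j^{\mathsf T}]=g'_{ij}/T,\qquad \mathbb E\,[R_i]\,r_i=r_i'/T . \tag{3}
$$

Conversely, any probability measure on $\mathcal G^n$ gives a scheme. By Carathéodory's theorem, all its moments $\mathbb ER_i$ and $\mathbb E\,R_i\otimes R_j$ ($i<j$) are reproduced by a measure with at most $m^4\binom n2+m^2n+1$ atoms. We therefore work with arbitrary measures, and every scheme below can be taken to have $O(n^2)$ intervals.

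## III. Generalized framework for pair-dependent axes

Put $D=m^2$, and let $|P\rangle\in\mathbb R^D$ be the vector of entries of an $m\times m$ matrix $P$. For a $D\times D$ matrix $C$, define $C[g]$ by linearity in $C$ from

$$
\big(|P\rangle\langle Q|\big)[g]=PgQ^{\mathsf T}.
$$

Then $\mathbb E[R_igR_j^{\mathsf T}]=\big(\mathbb E|R_i\rangle\langle R_j|\big)[g]$.

A probability measure $\mu$ on $\mathcal G$ is *centered* if $\int R\,d\mu=0$. Its covariance is then $A(\mu)=\int|R\rangle\langle R|\,d\mu$. By Schur orthogonality, the Haar measure $\omega$ is centered and has $A(\omega)=I/m$.

We call $C$ *admissible* if there are centered measures $\mu,\mu'$ with

$$
\begin{pmatrix}A(\mu)&C\\ C^{\mathsf T}&A(\mu')\end{pmatrix}\succeq0 . \tag{4}
$$

The following properties are immediate. Here $\|\cdot\|$ is the operator norm.

1. *Symmetry.* If $C$ is admissible, so is $-C$.
2. *Convexity.* Convex combinations of admissible matrices are admissible, because the measures can be mixed.
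3. *Projector test.* Suppose $A(\mu)\succeq a\Pi$ and $A(\mu')\succeq a\Pi'$ for orthogonal projectors $\Pi,\Pi'$. Then every $C=\Pi C\Pi'$ with $\|C\|\le a$ is admissible.

Condition (4) is necessary for $C$ to be the correlation of two centered rotations, but it is not sufficient. For example, applying the same random Pauli matrix to two qubits preserves the Heisenberg coupling. The negative of this correlation is admissible by symmetry, yet it is unattainable by Section II B. For many sites, however, admissibility is enough.

> **Realization criterion.** For every $d$ there is a constant $c_d$ with the following property. Given an admissible $C_{ij}$ for each $i<j$, there are random $R_1,\dots,R_n\in\mathcal G$ and a number $0<T_0\le n+c_d\sqrt n$ such that
> $$\mathbb ER_i=0,\qquad \mathbb E\,|R_i\rangle\langle R_j|=C_{ij}/T_0\quad(i<j).$$

The measures in (4) may differ from pair to pair, and the conclusion is exact. The resulting scheme removes all local terms and simulates the couplings $C_{ij}[g_{ij}]$ with overhead $T_0$.

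The value of $T_0$ has a simple origin. Give site $i$ the average of the $n-1$ measures requested by its pairs. The full covariance matrix with off-diagonal blocks $C_{ij}/(n-1)$ is then a positive combination of matrices (4), so it is positive semidefinite. Appendix B shows that replacing $n-1$ by $n+O(\sqrt n)$ makes these correlations attainable by actual rotations.

## IV. Simulation and reversal for $n$ qubits with arbitrary pairwise coupling

### A. The pair couplings

Fix a pair of qubits and write its coupling as

$$
g=\sum_{a=1}^3\gamma_a\,u_av_a^{\mathsf T},
$$

with orthonormal bases $(u_a)$, $(v_a)$ and real numbers $\gamma_a$. Let $(u'_a)$, $(v'_a)$ be any two orthonormal bases. Put $P_a=u'_au_a^{\mathsf T}$ and $Q_a=v'_av_a^{\mathsf T}$. The vectors $|P_a\rangle$ are orthonormal, and so are the $|Q_a\rangle$.

For signs $s_a=\pm1$, the matrix $\sum_as_aP_a$ is orthogonal. It is a rotation for the four sign patterns with $s_1s_2s_3=\det\sum_aP_a$. Let $\mu$ be uniform on these four rotations. The signs have mean zero and are pairwise uncorrelated, so $\mu$ is centered and

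$$
A(\mu)=\sum_a|P_a\rangle\langle P_a| .
$$

Define $\mu'$ in the same way from the $Q_a$. By the projector test, $C=\sum_a|P_a\rangle\langle Q_a|$ is admissible. Moreover,

$$
C[g]=\sum_a\gamma_a\,u'_av_a'^{\mathsf T}. \tag{5}
$$

For reversal, take $u_a'=-u_a$ and $v_a'=v_a$. Then $C[g]=-g$, and $C$ does not involve the $\gamma_a$. We do this for every pair and apply the realization criterion. It gives centered rotations with

$$
\mathbb E\,[R_ig_{ij}R_j^{\mathsf T}]=-g_{ij}/T_0 \tag{6}
$$

and $T_0\le n+c_2\sqrt n$.

### B. The local terms

The local terms can be reversed as well, without knowing them, at a constant additional cost. We give the argument for general $d$.

Suppose centered rotations satisfy Eq. (6) for some $T_0>0$. Choose $T>m$ with

$$
\frac{(T-m)^2}{T+1}=T_0 .
$$

The left side vanishes at $T=m$ and always exceeds $T-2m-1$. Hence there is a solution with $T\le T_0+2m+1$.

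The $d^2$ Weyl (generalized Pauli) operators induce rotations that sum to zero. A uniformly random non-identity Weyl operator therefore induces the mean rotation $-I/m$. Independently at each site, with probability $m/T$, replace $R_i$ by a fresh rotation of this kind. Call the result $\tilde R_i$.

Since the $R_i$ are centered, $\mathbb E\tilde R_i=-I/T$, and

$$
\mathbb E\,[\tilde R_ig_{ij}\tilde R_j^{\mathsf T}]
=\Big(-\frac{(1-m/T)^2}{T_0}+\frac1{T^2}\Big)g_{ij}=-\frac{g_{ij}}T .
$$

By Eq. (3), all of $H$ is reversed. For qubits the overhead is at most $n+c_2\sqrt n+7$. This proves the upper bound in Theorem 1.

### C. Other target Hamiltonians

Suppose that, for every pair, the singular values of a target coupling $g'_{ij}$ are weakly majorized by those of $g_{ij}$. This means that, for $k=1,2,3$, the sum of the $k$ largest is no greater for $g'_{ij}$ than for $g_{ij}$.

A nonnegative vector that is weakly majorized by a nonnegative vector $\gamma$ is a convex combination of signed permutations of $\gamma$ [10, Ch. II]. Thus $g'_{ij}$ is a convex combination of matrices (5). By convexity, $g'_{ij}=C_{ij}[g_{ij}]$ for an admissible $C_{ij}$.

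All these target couplings can therefore be simulated together with overhead $n+O(\sqrt n)$. In particular, each principal component of each coupling can be kept, removed or negated independently of all the others.

## V. Lower bounds and universal time reversal

Neither lower bound in this section requires the $V_a$ in Eq. (2) to be product unitaries.

### A. Known Hamiltonians

We use the eigenvalue argument of Refs. [3, 11]. Let $h=d|0\rangle\langle0|-I$ and $N=(d-1)n$, and consider

$$
H=\Big(I+\sum_ih^{(i)}\Big)^2-(N+1)I .
$$

Since $\operatorname{tr}h=0$ and $\operatorname{tr}h^2=d(d-1)$, this $H$ is traceless. It has the form (1), with couplings of rank one.

Clearly $H\succeq-(N+1)I$, so a reversal scheme gives $-H\succeq-T(N+1)I$. But $|0\cdots0\rangle$ is an eigenvector of $H$ with eigenvalue $N(N+1)$. Hence $T\ge N$. This proves the lower bounds in Theorems 1 and 3.

### B. Unknown Hamiltonians

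We now prove Theorem 2. For $n$-site Weyl operators $P,Q$, define the phase $\chi(P,Q)$ by $QPQ^\dagger=\chi(P,Q)P$. Expand $V_a=\sum_Q\xi_{aQ}Q$. Then

$$
d^{-n}\operatorname{tr}\big(P^\dagger V_aPV_a^\dagger\big)=\sum_Q|\xi_{aQ}|^2\chi(P,Q).
$$

Draw $Q$ with probability $\sum_at_a|\xi_{aQ}|^2/T$. By linearity, a universal scheme negates every $P$ of weight one or two. Therefore $\mathbb E\,\chi(P,Q)=-1/T$ for all such $P$.

There are $mn+1$ Weyl operators of weight at most one. If $P,P'$ are two distinct ones, then $PP'^\dagger$ is, up to a phase, a Weyl operator of weight one or two. Consequently

$$
0\le\mathbb E\,\Big|\sum_{\operatorname{wt}P\le1}\chi(P,Q)\Big|^2=(mn+1)\Big(1-\frac{mn}T\Big),
$$

which gives $T\ge mn$.

For the upper bound, first let $n\equiv1\pmod{d^2}$. Apply a uniformly random Weyl operator with exactly $(n-1)/d^2$ identity factors. Given the positions of these factors, the sites are independent. Site $i$ has mean rotation $s_iI$, where $s_i=1$ at the identity positions and $s_i=-1/m$ elsewhere. Counting gives

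$$
\sum_is_i=-\frac1m,\qquad \sum_is_i^2=\frac{1+m(n-1)}{m^2},\qquad \sum_{i\ne j}s_is_j=-\frac{n-1}m .
$$

By symmetry, $\mathbb Es_i=\mathbb Es_is_j=-1/(mn)$ for $i\neq j$. The scheme is thus universal, with overhead $mn$. For other values of $n$, add at most $d^2-1$ fictitious sites.

## VI. Time reversal in higher dimensions

For general $d$, the sign changes used in Section IV A need not belong to $\mathcal G$. We use two other constructions and take the better one for each pair.

Let $g=\sum_{a=1}^m\gamma_au_av_a^{\mathsf T}\ne0$ be a singular value decomposition, with $\gamma_1$ largest. Put $\rho=\sum_a\gamma_a/\gamma_1$.

**Large $\rho$.** The vectors $|u_au_b^{\mathsf T}\rangle$ are orthonormal, and so are the $|v_av_b^{\mathsf T}\rangle$. Hence

$$
C_1=-\frac1{m\gamma_1}\sum_{a,b}\gamma_a\,|u_au_b^{\mathsf T}\rangle\langle v_av_b^{\mathsf T}|
$$

has norm $1/m$. It is admissible by the projector test with the Haar measure, and $C_1[g]=-(\rho/m)\,g$.

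**Small $\rho$.** Let $u,u'\in\mathbb R^m$ be unit vectors. Choose unitaries $W,W'$ such that $W^\dagger(u\cdot\sigma)W$ and $W'^\dagger(u'\cdot\sigma)W'$ are diagonal. Let $\mu$ be the law of the rotation induced by $W'\pi ZW^\dagger$. Here $\pi$ is a uniformly random permutation matrix, and $Z$ is an independent diagonal matrix of independent uniform phases.

Averaging over $Z$ projects onto the diagonal traceless matrices. On this space of dimension $d-1$, the permutations act by a nontrivial, absolutely irreducible representation. Schur orthogonality shows that $\mu$ is centered and that $\mathbb E_Z|R\rangle$ has covariance $\Pi/(d-1)$. Here $\Pi$ projects onto the linear maps from the $W$-diagonal to the $W'$-diagonal traceless matrices, extended by zero on the orthogonal complement.

Conditional averaging cannot increase a covariance, so $A(\mu)\succeq\Pi/(d-1)$. The range of $\Pi$ contains $|u'u^{\mathsf T}\rangle$. By the projector test, each matrix $-|u_au_1^{\mathsf T}\rangle\langle v_av_1^{\mathsf T}|/(d-1)$ is admissible. So is their convex combination

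$$
C_2=-\frac1{(d-1)\rho\gamma_1}\sum_a\gamma_a\,|u_au_1^{\mathsf T}\rangle\langle v_av_1^{\mathsf T}|,\qquad C_2[g]=-\frac{g}{(d-1)\rho}.
$$

**Combining the two.** The factors $\rho/m$ and $1/((d-1)\rho)$ have product $1/\kappa^2$, where $\kappa=(d-1)\sqrt{d+1}$. One of them is therefore at least $1/\kappa$. After scaling down, every pair has an admissible $C$ with $C[g]=-g/\kappa$. If all couplings have rank at most one, $C_2$ gives the same conclusion with $d-1$ in place of $\kappa$.

The realization criterion now yields Eq. (6) with $T_0\le\kappa(n+c_d\sqrt n)$. Section IV B handles the local terms, and Theorem 3 follows.

## VII. Conclusion

The worst-case overhead for reversing a known pairwise $n$-qubit Hamiltonian lies between $n$ and $n+O(\sqrt n)$. For an unknown Hamiltonian it is $3n+O(1)$. The protocol of Ref. [1] is thus asymptotically optimal among universal schemes, while knowledge of the principal axes saves a factor of three.

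The saving has costs. Our schemes use non-Pauli pulses and $O(n^2)$ intervals of unequal length, against $O(n)$ equal intervals in Ref. [1]. We have not optimized the constant in the $O(\sqrt n)$ term, so the improvement is established for large $n$ only. Nor have we analyzed the classical cost of finding a scheme.

We leave open whether overhead $n+O(1)$ always suffices for qubits. For $d\ge3$, the optimal leading coefficient lies between $d-1$ and $(d-1)\sqrt{d+1}$, and its value is also open.

## Appendix A: Shifting the mean of a measure

In both appendices we identify $R\in\mathcal G$ with $x=\sqrt m\,|R\rangle\in\mathbb R^D$. This multiplies all covariances and all $C_{ij}$ by $m$, and we keep the same symbols for them. Now $|x|^2=D$ on $\mathcal G$, and the Haar measure $\omega$ has mean $0$ and covariance $I$.

**Lemma.** Let $\mu$ be a centered measure on $\mathcal G$ with invertible covariance $S$. Let $f\in\mathbb R^D$ satisfy $q:=f^{\mathsf T}S^{-1}f\le1/(D+1)$, and put $\phi(x)=x^{\mathsf T}S^{-1}f$. There is a probability measure $\nu=\nu(\mu,f)$ on $\mathcal G$, depending continuously on $f$, which has mean $f$ and satisfies

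$$
\int xx^{\mathsf T}d\nu\succeq\Big(1-\frac{(D+1)q}2\Big)S+\int xx^{\mathsf T}\phi\,d\mu, \tag{A1}
$$

$$
\int xx^{\mathsf T}d\nu\preceq2S+D(D+1)\,q\,I . \tag{A2}
$$

*Proof.* We have $\int\phi\,d\mu=0$, $\int x\phi\,d\mu=f$ and $\int\phi^2d\mu=q$. Put $w=\int x\phi^2d\mu$, so that $|w|\le\sqrt D\,q$. Let

$$
\lambda=\frac2{1+\sqrt{1-(D+1)q}}\in[1,2],\qquad\text{so that}\qquad \frac1\lambda+\frac{\lambda(D+1)q}4=1 .
$$

Define

$$
d\nu=\frac1\lambda\Big(1+\frac{\lambda\phi}2\Big)^2d\mu+\frac\lambda4\,(Dq-x\cdot w)\,d\omega .
$$

Both densities are nonnegative. The total mass is $1/\lambda+\lambda q/4+\lambda Dq/4=1$, and the mean is $f+\lambda w/4-\lambda w/4=f$.

The first density is at least $1/\lambda+\phi$, and $1/\lambda\ge1-(D+1)q/2$. This gives (A1).

The first density is also at most $2/\lambda+\lambda\phi^2/2\le2+\phi^2$. Hence $\nu$ is dominated by $2\mu$ plus a positive measure of mass at most $(D+1)q$. Since $xx^{\mathsf T}\preceq DI$, this gives (A2). ∎

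## Appendix B: Sequential construction of the rotations

Here we prove the realization criterion. The letter $K$ denotes constants that depend only on $D$ and may change from line to line. We first choose a large constant $c\ge1$, depending only on $D$. We then assume $n\ge n_0$, where $n_0\ge c^2$ depends only on $c$ and $D$. Smaller $n$ are covered by padding to $n_0$ sites with $C_{ij}=0$ and enlarging $c_d$.

We use one external result, Burkholder's martingale form of Rosenthal's inequality [12, Theorem 21.1]. Applied to each coordinate with exponent $8$, it gives the following. If $Y_0=0,Y_1,\dots,Y_k$ is a martingale in $\mathbb R^D$ with increments $\Delta_i$, then

$$
\Big\|\max_l|Y_l|^2\Big\|_{L^4}\le K\Big\|\sum_i\mathbb E\big[\,|\Delta_i|^2\mid\text{past}\,\big]\Big\|_{L^4}+K\Big\|\max_i|\Delta_i|^2\Big\|_{L^4}. \tag{B1}
$$

### 1. The reference covariance

Put

$$
T=n-1+c\sqrt n,\qquad \eta=\frac{c\sqrt n}T,\qquad \theta=\frac1{\eta^2T}.
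$$

Then $\eta\le c/\sqrt n$ and $\theta\le2/c^2$. We will prove the criterion with $T_0=T$.

For each pair, let $\mu_{ij}$ and $\mu_{ji}$ be the measures in (4) that belong to sites $i$ and $j$, respectively. Let $A_{ij}$ and $A_{ji}$ be their covariances, and put $C_{ji}=C_{ij}^{\mathsf T}$. Define a centered probability measure for each site, together with its covariance:

$$
\mu_j=\frac1T\sum_{i\ne j}\mu_{ji}+\eta\,\omega,\qquad S_j=\frac1T\sum_{i\ne j}A_{ji}+\eta I .
$$

We have $\eta I\preceq S_j\preceq DI$. Write $|f|_j^2=f^{\mathsf T}S_j^{-1}f$.

Let $X$ be the block matrix with diagonal blocks $S_j$ and off-diagonal blocks $C_{ij}/T$. Then $T(X-\eta I)$ is the sum of the matrices (4), each placed on its own pair of sites. Hence

$$
X\succeq\eta I . \tag{B2}
$$

Condition (4) also gives $(y^{\mathsf T}C_{ji}y')^2\le(y^{\mathsf T}A_{ji}y)(y'^{\mathsf T}A_{ij}y')$ for all $y,y'$. All covariances are at most $DI$, so $C_{ji}C_{ji}^{\mathsf T}\preceq DA_{ji}$ and $\|C_{ji}\|\le D$. With $\|\cdot\|_F$ the Frobenius norm, it follows that

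$$
\sum_{i\ne j}\Big\|S_j^{-1/2}\frac{C_{ji}}T\Big\|_F^2\le\frac{D^2}T,\qquad
\Big\|S_j^{-1/2}\frac{C_{ji}}TS_i^{-1/2}\Big\|\le\frac D{\eta T}=D\theta\eta . \tag{B3}
$$

### 2. The sampling rule

We draw $x_1,\dots,x_n$ in order. After step $l$, each later site $j>l$ has a *forecast* $f_j^l\in\mathbb R^D$, which is a function of $x_1,\dots,x_l$. Initially $f_j^0=0$. The final forecast for site $j$ is $f_j=f_j^{j-1}$.

Put $b=1/(2\sqrt{D+1})$. Let $\mathcal A_k$ be the event that $|f_j^l|_j\le b$ for all $l<k$ and all $j>l$. This event is determined before step $k$, which consists of three operations.

1. Given the past, draw $x_k$ from $\nu(\mu_k,f_k)$.
2. Put $e_k=\mathbf 1_{\mathcal A_k}(x_k-f_k)$, $\;z_k=f_k+e_k$ and $G_k=\mathbb E\,e_ke_k^{\mathsf T}$.
3. For each $j>k$, put
$$
L_{jk}=\Big(\frac{C_{jk}}T-\mathbb E\big[f_j^{k-1}f_k^{\mathsf T}\big]\Big)G_k^{-1},\qquad f_j^k=f_j^{k-1}+L_{jk}e_k . \tag{B4}
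$$

The expectations are unconditional, so $G_k$ and $L_{jk}$ are deterministic. Once any forecast exceeds $b$, all forecasts are frozen. The matrices $G_k$ take this into account, which is why the final correlations will be exact.

Call step $k$ *valid* if

$$
|f_k|_k\le2b\ \text{ surely},\qquad \mathbb E\,z_kz_k^{\mathsf T}\succeq S_k-\frac\eta2I,\qquad G_k\succeq\frac14S_k . \tag{B5}
$$

The first condition makes the Lemma applicable, and the last makes (B4) well defined.

### 3. The correlations are exact

Suppose steps $1,\dots,k$ are valid. For $i\le k$, both $x_i$ and $z_i$ have conditional mean $f_i$ given the past. The $e_i$ are therefore martingale differences, and every forecast is a martingale with mean zero. In particular, $\mathbb Ex_i=\mathbb Ez_i=0$.

Since $\mathbb E\,e_if_i^{\mathsf T}=0$, we have $\mathbb E\,e_ix_i^{\mathsf T}=\mathbb E\,e_iz_i^{\mathsf T}=G_i$. For $i\le l\le k$ and $j>l$, it follows that

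$$
\mathbb E\,f_j^lx_i^{\mathsf T}=\mathbb E\,f_j^lz_i^{\mathsf T}=\mathbb E\,f_j^{i-1}f_i^{\mathsf T}+L_{ji}G_i=C_{ji}/T . \tag{B6}
$$

Taking $l=j-1$ gives

$$
\mathbb E\,x_jx_i^{\mathsf T}=\mathbb E\,z_jz_i^{\mathsf T}=C_{ji}/T\qquad(i<j\le k). \tag{B7}
$$

With $k=n$, this is the realization criterion. It remains to prove that every step is valid.

### 4. Every step is valid

Assume that steps $1,\dots,k$ are valid, where $0\le k<n$. We show that step $k+1$ is valid. None of the constants below depends on $k$.

**The forecasts have small variance.** Let $1\le l\le k$ and $j>l$. Let $z$ be the column vector formed from $z_1,\dots,z_l$, and let $\Gamma$ be its covariance. Equations (B2), (B5) and (B7) give $\Gamma\succeq(\eta/2)I$.

The relations $z_i=e_i+\sum_{p<i}L_{ip}e_p$ are triangular with identity diagonal blocks. Each $e_i$ with $i\le l$, and hence $f_j^l$, is thus a deterministic linear function of $z$. Equation (B6) identifies this function as

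$$
f_j^l=B\Gamma^{-1}z,\qquad B=(C_{j1},\dots,C_{jl})/T .
$$

By (B3),

$$
\mathbb E\,|f_j^l|_j^2=\operatorname{tr}\big(S_j^{-1}B\Gamma^{-1}B^{\mathsf T}\big)\le\frac2\eta\cdot\frac{D^2}T=2D^2\theta\eta . \tag{B8}
$$

The bound holds trivially for $l=0$ as well.

**The increments are small.** For $i\le\min(k,j-1)$, put $\Lambda_{ji}=S_j^{-1/2}L_{ji}S_i^{1/2}$. The $e_i$ are uncorrelated and $G_i\succeq S_i/4$, so (B8) implies

$$
\sum_i\|\Lambda_{ji}\|_F^2\le8D^2\theta\eta . \tag{B9}
$$

In (B4), bound the first term by (B3), and the second by (B8) and the Cauchy–Schwarz inequality. Since $\|S_i^{1/2}G_i^{-1}S_i^{1/2}\|\le4$, we get

$$
\|\Lambda_{ji}\|\le4(D\theta\eta+2D^2\theta\eta).
$$

The vector $f_i$ is the mean of a measure on $\mathcal G$. Hence $|e_i|\le2\sqrt D$ and $|e_i|_i\le2\sqrt{D/\eta}$. Therefore

$$
|L_{ji}e_i|_j\le K\theta\sqrt\eta\le b \tag{B10}
$$

for $n\ge n_0$. A forecast changes only when its norm is at most $b$, and then by at most $b$. All forecasts defined so far thus have norm at most $2b$. This proves the first condition in (B5) for step $k+1$.

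**Freezing is unlikely.** Put

$$
M_j=\max_{l\le\min(k,j-1)}|f_j^l|_j^2,\qquad M=\max_j\|M_j\|_{L^4}\le4b^2 .
$$

For $i\le k$ we have $|f_i|_i^2\le M_i$. By (A2) and $S_i\succeq\eta I$,

$$
\mathbb E\,[e_ie_i^{\mathsf T}\mid\text{past}]\preceq K(1+M_i/\eta)\,S_i .
$$

Consequently,

$$
\mathbb E\,\big[\,|L_{ji}e_i|_j^2\mid\text{past}\,\big]\le K(1+M_i/\eta)\,\|\Lambda_{ji}\|_F^2 .
$$

Apply (B1) to the martingale $Y_l=S_j^{-1/2}f_j^l$. Using (B9), (B10) and the triangle inequality in $L^4$, and maximizing over $j$, we obtain

$$
M\le K\theta(\eta+M)+K\theta^2\eta .
$$

Since $\theta\le2/c^2$, a sufficiently large $c$ forces $M\le\eta$. Markov's inequality and a union bound over $j$ now give

$$
\Pr(\text{not }\mathcal A_{k+1})\le\frac{n\eta^4}{b^8}\le\frac{Kc^3}{\sqrt n}\,\eta . \tag{B11}
$$

**The next site keeps enough variance.** Put $j=k+1$ and average (A1) over the past. Its last term is linear in $f_j$, so it averages to zero. By (B8) and $S_j\preceq DI$,

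$$
\mathbb E\,x_jx_j^{\mathsf T}\succeq S_j-K\theta\eta\,I .
$$

We have $z_j=x_j$ on $\mathcal A_j$, and $x_jx_j^{\mathsf T}\preceq DI$ always. Together with (B11), this yields

$$
\mathbb E\,z_jz_j^{\mathsf T}\succeq S_j-\Big(K\theta+\frac{Kc^3}{\sqrt n}\Big)\eta\,I .
$$

Take $c$ large enough that $K\theta\le1/4$, and then $n_0$ large enough that $Kc^3/\sqrt n\le1/4$. The second condition in (B5) follows. In particular, $\mathbb E\,z_jz_j^{\mathsf T}\succeq S_j/2$.

Finally, $f_jf_j^{\mathsf T}\preceq|f_j|_j^2\,S_j$. Hence, for $n\ge n_0$,

$$
G_j=\mathbb E\,z_jz_j^{\mathsf T}-\mathbb E\,f_jf_j^{\mathsf T}\succeq\Big(\frac12-2D^2\theta\eta\Big)S_j\succeq\frac14S_j .
$$

Step $k+1$ is therefore valid. This completes the induction and the proof of the realization criterion. ∎
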